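# Integral motives of twisted Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong and Zainoulline decomposed, up to phantom summands, the Chow motive of a hyperplane section of the Milnor hypersurface twisted by a cyclic algebra. That section is a regular semisimple Hessenberg variety of codimension one. We extend their theorem to all Hessenberg conditions on flags beginning with a line, for every central simple algebra over every field. The decomposition is integral and has no phantoms. Its summands are motives of Severi–Brauer varieties over étale algebras, tensored with universal stably permutation lattices whose characters we determine. Strong Rost nilpotence follows for all these varieties.

## 1. Introduction

Let $F$ be any field, with separable closure $F_s$ and absolute Galois group $\Gamma$. Let $A$ be a central simple $F$-algebra of degree $n$. Let $u\in A$ have separable reduced characteristic polynomial $\chi$, and put $L=F[u]$. The symbol $I_d$ denotes a right ideal of $A$ of reduced dimension $d$.

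Motives are Chow motives with integer coefficients unless stated otherwise, and $M(\mathbb P^1)=\mathbb Z\oplus\mathbb Z(1)$. For $a(q)=\sum a_iq^i\in\mathbb N[q]$ we write $a(q)N=\bigoplus_i N(i)^{\oplus a_i}$, and similarly for graded lattices. Put $[n]=\{1,\dots,n\}$ and $[n]_q=1+q+\dots+q^{n-1}$.

### 1.1. Previous results

For $n\ge3$, the variety $Y=\{I_1\subset I_{n-1}: uI_1\subset I_{n-1}\}$ is a hyperplane section of a twisted Milnor hypersurface. Consider the formula

$$M(Y)\cong [n-2]_q\,M(\mathrm{SB}(A))\oplus M(\operatorname{Spec}L)(n-2).\tag{1}$$

* Xiong and Zainoulline [XZ] proved (1) up to phantoms. They assume that $F$ contains a primitive $n$-th root of unity, $A$ is cyclic, and $u$ is a Kummer generator of the field $L$.
* Marth [Ma] proved (1) without phantoms for split $A$ and arbitrary $u$.
* De Clercq, Marth and Zainoulline [DMZ] proved strong Rost nilpotence for $Y$ without assuming $A$ cyclic, under a Galois hypothesis on $L$. This removes the phantoms from [XZ].

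We treat the following much larger class. Let $\{1,n\}\subset D\subset[n]$, and let $h:D\to D$ be a *Hessenberg function*, meaning that $h$ is nondecreasing and $h(d)\ge d$. Put

$$Y_h=Y_h(A,u)=\{\text{flags }(I_d)_{d\in D}:\ uI_d\subset I_{h(d)}\text{ for all }d\in D\}.$$

Over $\mathbb C$ these are the regular semisimple Hessenberg varieties of [DPS] and their partial flag versions. For $D=[n]$, the $S_n$-character of their cohomology was conjectured in [SW] and determined in [BC, GP]. Abreu and Nigro [AN] computed the summands in the decomposition theorem for $Y_h\to\mathbb P^{n-1}$, over $\mathbb C$ and with complex coefficients. These cohomological results do not determine the integral motives of twisted forms.

### 1.2. Notation

**Varieties.** Let $R\subset F_s$ be the set of roots of $\chi$. For a composition $\lambda$ of $n$, let $E_\lambda$ be the finite étale $F$-scheme of ordered partitions of $R$ with block sizes $\lambda$. For $1\le k\le n$, let $E_k$ be the scheme of $k$-subsets of $R$.

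Over $E_k$ the algebra $L$ has a tautological idempotent $\epsilon$ of rank $k$. Put

$$P_k=\mathrm{SB}(\epsilon A_{E_k}\epsilon),\qquad P_{k,\mu}=P_k\times_{E_k}E_{(k,\mu)}\quad(\mu\vdash n-k).$$

Thus $P_1=\operatorname{Spec}L$ and $P_n=\mathrm{SB}(A)$.

**Lattices.** A *Young lattice* for $S_r$ is a finite direct sum of lattices $\mathbb Z[S_r/S_\mu]$, where the $S_\mu$ are Young subgroups. Call $\Lambda$ *stably Young* if $\Lambda\oplus Q\cong Q'$ for some Young lattices $Q,Q'$.

An *Artin motive* over $E_k$ is a summand of the motive of a finite étale $E_k$-scheme. Equivalently, it is a $\Gamma$-equivariant family of lattices $(\mathcal L_J)_{J\subset R,\,|J|=k}$ that is a summand of a permutation family. A stably Young $S_{n-k}$-lattice $\Lambda$ gives such a family:

$$\underline\Lambda_J=\mathbb Z[\operatorname{Bij}([n-k],R\setminus J)]\otimes_{\mathbb ZS_{n-k}}\Lambda .$$

Let $M(P_k;\Lambda)$ be the motive $M(P_k)\otimes\underline\Lambda$, formed over $E_k$ and then regarded over $F$. For example, $M(P_k;\mathbb Z[S_{n-k}/S_\mu])=M(P_{k,\mu})$.

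**Symmetric functions.** Write $\mathsf h_\lambda,\mathsf e_\lambda$ for the complete and elementary symmetric functions, and $\omega$ for the involution exchanging them. The Frobenius character of $\mathbb Z[S_r/S_\mu]$ is $\mathsf h_\mu$.

First let $D=[n]$. The graph $G_h$ on $[n]$ has edges $i<j\le h(i)$. Its chromatic quasisymmetric function [SW] is $X_h=\sum_\kappa q^{\operatorname{asc}\kappa}\prod_i x_{\kappa(i)}$. Here $\kappa$ runs over proper colourings, and $\operatorname{asc}\kappa$ counts the edges $i<j$ with $\kappa(i)<\kappa(j)$. For the empty graph, $X=1$.

The ordered graph induced on $S\subset[n]$ comes from a Hessenberg function $h|S$. Let $c(S)$ be the number of edges $i<j$ with $i\notin S$ and $j\in S$. Put

$$b_h=\prod_{j=2}^n\big[\#\{i<j:h(i)\ge j\}\big]_q,\qquad \varphi_k=\sum_{1\in S,\ |S|=k}q^{c(S)}\,b_{h|S}\ \omega X_{h|S^c},$$

$$\gamma_k(h)=\sum_{m=k}^n(-1)^{m-k}\,\mathsf e_{m-k}\,\varphi_m .$$

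Then $\omega\gamma_k(h)$ is the function $g_{n-k}$ of [AN]. To see this, group the terms of their definition by the support $S$ of the cycle containing $1$, and use (3) below. We will use their identity [AN, §1]

$$\omega X_h=\sum_{k=1}^n[k]_q\,\mathsf h_k\,\gamma_k(h).\tag{2}$$

For general $D=\{d_1<\dots<d_r\}$, define $\tilde h:[n]\to[n]$ by $\tilde h(i)=h(\min\{d\in D:d\ge i\})$. Put $\pi_D=\prod_{j\ge2}[d_j-d_{j-1}]_q!$ and $\gamma_k(h)=\gamma_k(\tilde h)/\pi_D$.

### 1.3. New results

**Theorem A.** *For every Hessenberg function $h:D\to D$ there are graded $S_{n-k}$-lattices $\Lambda_k=\bigoplus_i\Lambda_{k,i}$, for $1\le k\le n$, which depend only on $h$ and have the following properties.*

1. *Each $\Lambda_{k,i}$ is stably Young, and $\Lambda_k$ has graded Frobenius character $\gamma_k(h)$.*
2. *For all $F$, $A$ and $u$,*

$$M(Y_h(A,u))\ \cong\ \bigoplus_{k=1}^n\bigoplus_i M(P_k;\Lambda_{k,i})(i).$$

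*This isomorphism already holds for relative motives over $\mathrm{SB}(A)$.*

In particular, the integral motive depends on $u$ only through the subalgebra $L\subset A$.

**Corollary B.** *Suppose that $G_{\tilde h}$ has no three pairwise nonadjacent vertices. Then $\gamma_k(h)=a_k(q)\mathsf h_{n-k}$ with $a_k\in\mathbb N[q]$, and*

$$M(Y_h)\cong\bigoplus_k a_k(q)M(P_k).$$

*For $2\le m\le n-1$, the motive of $\{I_1\subset I_m:uI_1\subset I_m\}$ is*

$$\binom{n-2}{m-2}_{\!q}M(\mathrm{SB}(A))\ \oplus\ q^{m-1}\binom{n-2}{m-1}_{\!q}M(\operatorname{Spec}L).$$

The case $m=n-1$ is (1), for all $F$, $A$ and $u$.

**Corollary C.** *For every $h$ and every field extension $K/F$, the kernel $\mathcal N$ of $\operatorname{End}M(Y_h)\to\operatorname{End}M((Y_h)_K)$ satisfies $\mathcal N^{\operatorname{ind}A}=0$.*

**Corollary D.** *Let $p$ be a prime, and use coefficients in $\mathbb Z_{(p)}$.*

1. *Write $\gamma_k(h)=\sum_\mu(g^+_{k,\mu}-g^-_{k,\mu})\mathsf h_\mu$ with $g^\pm_{k,\mu}\in\mathbb N[q]$. Then*
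$$M(Y_h)\oplus\bigoplus_{k,\mu}g^-_{k,\mu}M(P_{k,\mu})\cong\bigoplus_{k,\mu}g^+_{k,\mu}M(P_{k,\mu}).$$
2. *Let $D=[n]$ and $X_h=\sum_\lambda c_\lambda(q)\mathsf e_\lambda$. If $n$ is prime or $p\nmid\operatorname{ind}A$, then*
$$M(Y_h)\cong b_h\,M(\mathrm{SB}(A))\oplus\bigoplus_{\lambda\ne(n)}c_\lambda(q)M(E_\lambda).$$

Part 2 uses the theorem of the recent preprint [OA] that all $c_\lambda$ lie in $\mathbb N[q]$. Nothing else in this paper depends on it.

**Example.** For $h=(2,4,4,5,6,6)$ the functions $g_j$ are listed in [AN, §1]. Theorem A gives

$$\begin{aligned}M(Y_h)\cong{}&(1+q)M(P_6)\oplus qM(P_5)\oplus(q+q^2)M(P_4)\\&\oplus q^2M(P_3)\oplus(q^2+q^3)M(P_2)\oplus N,\end{aligned}$$

where $N$ is a sum of shifted Artin motives. The schemes $E_2$ and $E_3$ have degrees $15$ and $20$. So if $A$ is a division algebra, then $P_2$ contains a nonsplit conic and $P_3$ a nonsplit Severi–Brauer surface. Such intermediate terms do not occur in (1).

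**Scope.** As in [XZ], we consider only inner forms. The character $\gamma_k(h)$ determines $\Lambda_k$ stably and at every prime. We do not prove that $\Lambda_k$ is always a Young lattice. That would imply the conjecture of [AN] that the $g_j$ are $\mathsf e$-positive.

**Method.** Over $\mathrm{SB}(A)$, morphisms between shifts of the $P_k$ are triangular for dimension reasons. It is therefore enough to factor the diagonal of $Y_h$ through such varieties, which we do by a stratification. Rost nilpotence is a consequence rather than an input. The stratification adapts those of [Ty, GP, AN]. The factorization is a relative version of the Chow–Künneth argument for linear schemes (see [To]).

## 2. Motives over the Severi–Brauer variety

Put $P=\mathrm{SB}(A)$. Over $F_s$ we have $A=\operatorname{End}V$, and $V$ is the sum of the eigenlines of $u$. For $J\subset R$, let $V_J$ be the corresponding partial sum.

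The scheme $P_k$ parametrizes pairs $(\epsilon,I_1)$ with $\epsilon I_1=I_1$, so it maps to $P$. Over $F_s$ this map is

$$\coprod_{|J|=k}\mathbb P(V_J)\to\mathbb P(V).$$

We use the idempotent complete additive category $\mathrm{Chow}(P)$ of Corti and Hanamura [CH]. It is generated by objects $M_P(X)(i)$, where $X$ is a smooth projective equidimensional $F$-scheme with a morphism to $P$. Morphisms are given by

$$\operatorname{Hom}(M_P(X)(i),M_P(X')(j))=\mathrm{CH}_{\dim X+i-j}(X\times_PX').$$

The composite of $\alpha\in\mathrm{CH}(W\times_PX)$ and $\beta\in\mathrm{CH}(X\times_PX')$ is

$$\beta\circ\alpha=p_{13*}\Delta_X^!(\alpha\times\beta).$$

This formula makes sense for any $P$-scheme $W$ of finite type. By [Fu, Ch. 6], it makes $X\mapsto\mathrm{CH}(W\times_PX)$ a functor on $\mathrm{Chow}(P)$, and it commutes with proper push-forward and flat pull-back in $W$.

The projective bundle formula holds in $\mathrm{Chow}(P)$, by Yoneda's lemma and the formula for Chow groups. There is a forgetful functor to motives over $F$, sending $M_P(X)$ to $M(X)$.

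Pulling back along $P_k\to E_k$ and pushing forward along $P_k\to P$ gives an additive functor

$$B_k:\mathrm{Chow}(E_k)\to\mathrm{Chow}(P),\qquad M(X)\mapsto M_P(P_k\times_{E_k}X).$$

The forgetful functor sends $B_k(\underline\Lambda)$ to $M(P_k;\Lambda)$.

A *block* is a $P$-scheme $P_k\times_{E_k}E$ with $E\to E_k$ finite étale. Let $\mathcal C\subset\mathrm{Chow}(P)$ consist of the summands of finite sums of shifted motives of blocks.

**Lemma 1.** *Every object of $\mathcal C$ is isomorphic to a finite sum $\bigoplus_{k,i}B_k(\mathcal L_{k,i})(i)$, where $\mathcal L_{k,i}$ is an Artin motive over $E_k$. The $\mathcal L_{k,i}$ are unique up to isomorphism.*

*Proof.* Let $Z=P_k\times_{E_k}E$ and $Z'=P_l\times_{E_l}E'$. Over $F_s$, the scheme $Z\times_PZ'$ is a disjoint union of spaces $\mathbb P(V_{J\cap J'})$ with $|J|=k$ and $|J'|=l$. Its dimension is at most $\min(k,l)-1$. Hence

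$$\operatorname{Hom}(M_P(Z)(i),M_P(Z')(j))=\mathrm{CH}_{k-1+i-j}(Z\times_PZ')$$

vanishes unless $i\le j$ and $k+i\le l+j$. A nonzero morphism therefore has either $(k,i)=(l,j)$ or $k+2i<l+2j$.

If $(k,i)=(l,j)$, the group is free on the components of dimension $k-1$. These are the components with $J=J'$, and they correspond to the points of $E\times_{E_k}E'$. So $B_k$ is fully faithful on Artin motives.

Now let $N=\bigoplus B_k(\mathcal L_{k,i})(i)$. We have shown that

$$\operatorname{End}N=\prod_{k,i}\operatorname{End}(\mathcal L_{k,i})\oplus\mathfrak n,$$

where $\mathfrak n$ consists of the maps that strictly raise $k+2i$. This is a nilpotent ideal.

An idempotent $e\in\operatorname{End}N$ has an idempotent diagonal part $e_0$. The unit $ee_0+(1-e)(1-e_0)\in1+\mathfrak n$ conjugates $e_0$ to $e$. Thus the image of $e$ has the required form.

Taking diagonal parts respects composition. So an isomorphism between two such sums induces isomorphisms between their $\mathcal L_{k,i}$. ∎

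Call a $P$-scheme $W$ of finite type *good* if the following holds for every smooth projective $T$ with a morphism to $P$: the group $\mathrm{CH}(W\times_PT)$ is generated by classes $\beta\circ\alpha$, where $Z$ is a block, $\alpha\in\mathrm{CH}(W\times_PZ)$ and $\beta\in\mathrm{CH}(Z\times_PT)$.

**Lemma 2.**

1. *Open subschemes of good schemes, and vector bundles over good schemes, are good.*
2. *If a closed subscheme $W'\subset W$ and its complement are good, then $W$ is good.*
3. *A smooth projective $W$ is good if and only if $M_P(W)\in\mathcal C$.*

*Proof.* (1) In both cases flat pull-back is surjective on Chow groups and commutes with composition.

(2) Let $\xi\in\mathrm{CH}(W\times_PT)$. Write its restriction over $W\setminus W'$ as $\sum\beta_j\circ\alpha_j$, and extend each $\alpha_j$ to a class $\bar\alpha_j$ over $W$. By the localization sequence, $\xi-\sum\beta_j\circ\bar\alpha_j$ comes from $W'\times_PT$. Now use that $W'$ is good and that push-forward commutes with composition.

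(3) If $W$ is good, take $T=W$ and write $\mathrm{id}=\sum\beta_j\circ\alpha_j$. Taking homogeneous components factors the identity through a sum of shifted blocks. Conversely, such a factorization gives $\xi=\sum(\xi\circ\beta_j)\circ\alpha_j$ for every $\xi$. ∎

## 3. The geometry of $Y_h\to P$

On $P$ there is a vector bundle $\mathcal V=\mathcal Hom_A(I_1,A_P)$ of rank $n$, and left multiplication identifies $A_P$ with $\mathcal End\,\mathcal V$. The inclusion of $I_1$ is a nowhere vanishing section $v$ of $\mathcal V$.

Over any $P$-scheme, right ideals correspond to subbundles of $\mathcal V$. Hence the $P$-scheme $Y_h$ parametrizes flags $(V_d)_{d\in D}$ in $\mathcal V$ with $V_1=\langle v\rangle$ and $uV_d\subset V_{h(d)}$.

In particular, $Y_{\tilde h}\to Y_h$ is the bundle of refinements to a complete flag. It is a tower of projective bundles whose fibre has Poincaré polynomial $\pi_D$.

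**Lemma 3.** *$Y_h$ is smooth, projective and equidimensional. The same holds over a discrete valuation ring, for a matrix $u$ whose characteristic polynomial has unit discriminant.*

*Proof.* We may assume $D=[n]$. At a geometric point $V_\bullet$ of the flag variety, put

$$\mathfrak h=\{z\in\operatorname{End}V:zV_i\subset V_{h(i)}\text{ for all }i\}.$$

Then $Y_h$ is the zero scheme of the section $u$ of the bundle with fibres $\operatorname{End}V/\mathfrak h$. At a zero, the derivative of this section is induced by $z\mapsto[u,z]$.

An element orthogonal to $[u,\operatorname{End}V]+\mathfrak h$ under the trace form commutes with $u$ and is strictly triangular. The centralizer of $u$ is reduced, so this element is zero. Hence the derivative is surjective. ∎

For the rest of this section, flags are complete. Let $K$ be a field, $f\in K[t]$ a monic polynomial of degree $k$, and $h$ a Hessenberg function on $[k]$. Let $\Phi_h(f)$ be the scheme of complete flags $U_\bullet$ in $K[t]/(f)$ with $U_1=\langle1\rangle$ and $tU_i\subset U_{h(i)}$.

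**Lemma 4.** *$\Phi_h(f)$ has a paving by affine spaces over $K$, with $\sum_{\text{cells}}q^{\dim}=b_h$.*

*Proof.* We intersect $\Phi_h(f)$ with the Schubert cells of the filtration by degree. The calculation below is valid for points in any $K$-algebra.

A cell is indexed by an ordering $\sigma_0,\dots,\sigma_{k-1}$ of $[k]$. Its flags are $U_i=\langle p_d:\sigma_d\le i\rangle$, where $p_d$ is monic of degree $d$. The polynomial $p_d$ is unique modulo the $p_e$ with $e<d$ and $\sigma_e<\sigma_d$.

Put $p_k=f$ and $\sigma_k=0$, and write

$$tp_d=p_{d+1}+\sum_{e\le d}c_{ed}\,p_e\qquad(0\le d<k).$$

Choosing $p_1,p_2,\dots$ in turn, we get a unique basis for which $c_{ed}=0$ whenever $\sigma_e<\sigma_{d+1}$.

The flag lies in $\Phi_h(f)$ exactly when the following two conditions hold:

* $\sigma$ is *admissible*: $\sigma_0=1$ and $\sigma_{d+1}\le h(\sigma_d)$ for all $d$;
* $c_{ed}=0$ whenever $\sigma_e>h(\sigma_d)$.

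For admissible $\sigma$, the intersection therefore has coordinates $c_{ed}$ indexed by

$$\Sigma=\{(e,d):0\le e\le d<k,\ \ \sigma_{d+1}<\sigma_e\le h(\sigma_d)\}.$$

They are subject only to the condition that the recursion ends with $p_k=f$. For $0\le m<k$, the coefficient of $t^{k-1-m}$ in the recursively defined $p_k$ is

$$-\sum_{d-e=m}c_{ed}+(\text{a polynomial in the }c_{ed}\text{ with }d-e<m).$$

We claim that $\Sigma$ contains a pair with $d-e=m$. Take the least $e\ge0$ with $\sigma_{e+m+1}<\sigma_e$. It exists because $\sigma_k=0$. If $e=0$, then $\sigma_e=1\le h(\sigma_m)$. If $e>0$, minimality gives $\sigma_{e-1}<\sigma_{e+m}$, so $\sigma_e\le h(\sigma_{e-1})\le h(\sigma_{e+m})$. In both cases $(e,e+m)\in\Sigma$.

The $k$ equations thus eliminate $k$ coordinates successively, and leave an affine space of dimension $|\Sigma|-k$. By admissibility,

$$|\Sigma|=\#\{e\le d<k:\sigma_e\le h(\sigma_d)\}-\#\{e<d<k:\sigma_e<\sigma_d\}=k+\operatorname{inv}\sigma,$$

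where $\operatorname{inv}\sigma=\#\{e<d<k:\sigma_d<\sigma_e\le h(\sigma_d)\}$.

Finally, let $k\ge2$, and let $l$ be the number of $i<k$ with $h(i)=k$. The admissible words on $[k]$ arise uniquely from those on $[k-1]$ by inserting $k$ immediately after one of these $l$ letters. The $l$ insertions add $0,1,\dots,l-1$ inversions. By induction,

$$\sum_{\sigma\text{ admissible}}q^{\operatorname{inv}\sigma}=b_h.\tag{3}$$

This proves the lemma. ∎

Let $O_k\subset P_k$ be the open subscheme where, geometrically, all coordinates in $\mathbb P(V_J)$ are nonzero. The $O_k$ embed in $P$ and stratify it.

For $S\subset[n]$ with $1\in S$ and $|S|=k$, define the smooth projective $E_k$-scheme

$$Y'_S=Y_{h|S^c}\big((1-\epsilon)A_{E_k}(1-\epsilon),\,(1-\epsilon)u\big).$$

For $k=n$, put $Y'_S=\operatorname{Spec}F$.

**Lemma 5.** *The scheme $Y_h\times_PO_k$ has a filtration by closed subschemes whose successive differences are indexed by pairs $(S,\sigma)$. Here $1\in S$, $|S|=k$, and $\sigma$ is admissible for $h|S$. As a scheme over $O_k$, the piece $(S,\sigma)$ is a vector bundle of rank $c(S)$ over*

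$$\mathbb A^{\operatorname{inv}\sigma}\times(O_k\times_{E_k}Y'_S).$$

*Proof.* Over $O_k$ write $\mathcal V=U\oplus U'$, with $U=\epsilon\mathcal V$ and $U'=(1-\epsilon)\mathcal V$. By the Vandermonde determinant, $v,uv,\dots,u^{k-1}v$ is a basis of $U$. Hence

$$(U,u,v)\cong(\mathcal O[t]/(f),t,1),$$

where $f$ is the tautological degree $k$ factor of $\chi$ over $E_k$.

Let $Y_S$ be the locus where the projection $V_i\to U'$ has constant rank $|[i]\setminus S|$ for every $i$. Ordering these loci by the sum of the ranks gives a closed filtration. Only sets with $1\in S$ and $|S|=k$ occur.

On $Y_S$, put $U_i=V_i\cap U$, and let $U_i'$ be the image of $V_i$ in $U'$. These flags satisfy $uU_i\subset U_{h(i)}$ and $uU'_i\subset U'_{h(i)}$. Deleting repetitions gives a morphism

$$Y_S\to\Phi_{h|S}(f)\times_{E_k}O_k\times_{E_k}Y'_S.\tag{4}$$

On the target, define subbundles of $\mathcal Hom(U',U)$ by

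$$\mathcal H_0=\{\phi:\phi U_i'\subset U_i\ \ \forall i\},\qquad \mathcal H_1=\{\phi:\phi U'_i\subset U_{h(i)}\ \ \forall i\}.$$

Their ranks count the pairs $(i,j)\in S^c\times S$ with $j<i$ and with $j\le h(i)$, respectively. So the ranks differ by $c(S)$.

The flags inducing given $U_\bullet$ and $U'_\bullet$ are locally of the form $V_i=U_i+(1+\phi)U_i'$, with $\phi$ unique modulo $\mathcal H_0$. Put $\delta\phi=u\phi-\phi u$. For $x\in U'$ we have

$$u(1+\phi)x=(1+\phi)ux+(\delta\phi)x.$$

So $V_\bullet$ satisfies the Hessenberg condition exactly when $\delta\phi\in\mathcal H_1$.

The spectra of $u$ on $U$ and $U'$ are disjoint, so $\delta$ is an automorphism of $\mathcal Hom(U',U)$. Therefore (4) is the vector bundle $\delta^{-1}(\mathcal H_1)/\mathcal H_0$, of rank $c(S)$. Now apply Lemma 4 over each point of $E_k$. ∎

## 4. Proof of Theorem A

We prove the theorem, in its relative form, by induction on $n$. Assume it in all smaller degrees and over all fields. For $n=1$ this assumption is empty.

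### Step 1. Existence of a decomposition

First let $D=[n]$. We claim that each $P_k\times_{E_k}Y'_S$ is good. For $k=n$ it is a block.

For $k<n$, apply the induction hypothesis over each point of $E_k$. It shows that $M(Y'_S)\in\mathrm{Chow}(E_k)$ is a summand of a sum of shifted motives of schemes $Z'=\mathrm{SB}(\epsilon'A_E\epsilon')$. Here $E\to E_k$ is finite étale and $\epsilon'$ is a nonzero idempotent of $L_E$.

The scheme $P_k\times_{E_k}Z'$ is the projective bundle $\mathbb P(\epsilon'\mathcal V)$ over the block $P_k\times_{E_k}E$. Hence $B_k(M(Z'))\in\mathcal C$, and so $B_k(M(Y'_S))\in\mathcal C$. The claim follows from Lemma 2(3).

By Lemma 2(1), all the pieces in Lemma 5 are good. By Lemma 2(2), $Y_h$ is good. By Lemma 2(3) and Lemma 3, $M_P(Y_h)\in\mathcal C$.

For general $D$, the projective bundle formula gives

$$M_P(Y_{\tilde h})\cong\pi_D\,M_P(Y_h),\tag{5}$$

so again $M_P(Y_h)\in\mathcal C$. Thus, for all $(F,A,u)$, Lemma 1 gives

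$$M_P(Y_h)\cong\bigoplus_{k,i}B_k(\mathcal L_{k,i})(i),\tag{6}$$

with uniquely determined Artin motives $\mathcal L_{k,i}$. It remains to identify them.

### Step 2. The generic polynomial

In this step, take $F=\mathbb Q(z_1,\dots,z_n)$ and $\chi=t^n+z_1t^{n-1}+\dots+z_n$. Let $L=F[t]/(\chi)$ and $A=\operatorname{End}_F(L)$, and let $u$ be multiplication by $t$. Then $\Gamma$ maps onto $\operatorname{Sym}(R)$.

Fix $J\subset R$ with $|J|=k\ge1$, and let $\Gamma_J$ be its stabilizer. The idempotent $\epsilon_J\in L\otimes F_s$ spans a point $x_J\in O_k(F_s)$ fixed by $\Gamma_J$.

Apply the functor $X\mapsto\mathrm{CH}_*(X\times_Px_J)$ to (6). The fibre of $P_m$ over $x_J$ is the set of $m$-subsets $J'\supset J$. We obtain an isomorphism of $\Gamma_J$-modules

$$\mathrm{CH}_i(Y_h\times_Px_J)\cong\bigoplus_{J'\supset J}(\mathcal L_{|J'|,i})_{J'}.\tag{7}$$

Suppose first that $D=[n]$. We compute the left side in a second way, using the relative cellular decomposition theorem [EKM, Thm. 66.2]. It concerns a possibly singular scheme with a closed filtration whose successive differences are flat over smooth complete schemes $T_j$, with fibres $\mathbb A^{r_j}$. It states that the closures of the graphs identify $\mathrm{CH}_*$ of that scheme with $\bigoplus_j\mathrm{CH}_{*-r_j}(T_j)$.

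By Lemma 5 this applies to the fibre over $x_J$, since a vector bundle over an affine space is an affine space. The filtration and the graphs are defined over $F_s^{\Gamma_J}$. So there is a $\Gamma_J$-equivariant isomorphism

$$\mathrm{CH}_*(Y_h\times_Px_J)\cong\bigoplus_{1\in S,\ |S|=k}q^{c(S)}b_{h|S}\,H_S,\tag{8}$$

where $H_S$ is the graded Chow group of the geometric fibre of $Y'_S$ over $J$.

If $k=n$, then $H_S=\mathbb Z$. Otherwise the induction hypothesis shows that $\Gamma_J$ acts on $H_S$ through $\operatorname{Sym}(R\setminus J)\cong S_{n-k}$, and that

$$H_S\cong\bigoplus_{j=1}^{n-k}[j]_q\operatorname{Ind}_{S_j\times S_{n-k-j}}^{S_{n-k}}\big(\mathbb Z\boxtimes\Lambda_j(h|S^c)\big).$$

Thus $H_S$ is stably Young in each degree. By (2), its character is $\omega X_{h|S^c}$.

By (7) and (8), $\Gamma_J$ acts on the summand $(\mathcal L_{k,i})_J$ through its quotient $S_{n-k}$. Call this $S_{n-k}$-lattice $\Lambda_{k,i}$. Since $\Gamma$ is transitive on $k$-subsets, $\mathcal L_{k,i}\cong\underline{\Lambda_{k,i}}$. Equations (7) and (8) now give

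$$\bigoplus_{m=k}^n\operatorname{Ind}_{S_{m-k}\times S_{n-m}}^{S_{n-k}}(\mathbb Z\boxtimes\Lambda_m)\ \cong\bigoplus_{1\in S,\ |S|=k}q^{c(S)}b_{h|S}\,H_S.\tag{9}$$

If two of the lattices $\Lambda$, $\Lambda'$, $\Lambda\oplus\Lambda'$ are stably Young, so is the third. The term $m=k$ in (9) is $\Lambda_k$. Descending induction on $k$ therefore shows that every $\Lambda_{k,i}$ is stably Young.

Taking characters in (9) gives $\sum_{m\ge k}\mathsf h_{m-k}\operatorname{ch}\Lambda_m=\varphi_k$. The series $\sum\mathsf h_jz^j$ and $\sum(-1)^j\mathsf e_jz^j$ are mutually inverse. Hence $\operatorname{ch}\Lambda_k=\gamma_k(h)$.

Now let $D$ be general. By (5) and the uniqueness in Lemma 1, the graded families satisfy $\mathcal L_k(\tilde h)\cong\pi_D\,\mathcal L_k(h)$. So $\mathcal L_k(h)$ also comes from a graded $S_{n-k}$-lattice $\Lambda_k(h)$, and $\Lambda_k(\tilde h)\cong\pi_D\Lambda_k(h)$. Its character is $\gamma_k(h)$. Since $\pi_D(0)=1$, induction on $i$ shows that each $\Lambda_{k,i}(h)$ is stably Young.

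We have now defined the lattices and proved part 1. For the generic polynomial we have also proved

$$M_P(Y_h)\cong\bigoplus_{k,i}B_k(\underline{\Lambda_{k,i}})(i).\tag{10}$$

### Step 3. Arbitrary fields and algebras

Statement (10) is preserved by extension of the base field.

Suppose that $A$ is split. Then $u$ is conjugate to the companion matrix of $\chi$, so (10) depends only on $(F,\chi)$. Let $\mathcal O$ be a discrete valuation ring with residue field $F$ and fraction field $K$, and let $\tilde\chi\in\mathcal O[t]$ be a monic lift of $\chi$. We claim that (10) for $(K,\tilde\chi)$ implies (10) for $(F,\chi)$.

The discriminant of $\tilde\chi$ is a unit. Hence $P$, $Y_h$ and all the $P_{k,\mu}$ have smooth projective models over $\mathcal O$.

Each $\Lambda_{k,i}$ is a summand of a Young lattice. So the right side of (10) is cut out of a sum of shifted $M_P(P_{k,\mu})$ by an idempotent. The entries of this idempotent are pulled back from integral combinations of open and closed subschemes of the $E_{(k,\mu)}\times_{E_k}E_{(k,\nu)}$. These subschemes are indexed by double cosets, and they extend over $\mathcal O$.

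The isomorphism (10) over $K$ and its inverse are cycle classes on fibre products over $P_K$. Specialization commutes with exterior products, refined Gysin maps and proper push-forward [Fu, §§20.1–20.3]. It therefore commutes with composition. It also preserves the diagonal and the idempotent just described. This proves the claim.

Taking $\mathcal O$ to be a Cohen ring reduces the split case to characteristic zero. In characteristic zero, take $\mathcal O=F[[s]]$. Each coefficient of $\chi$ has uncountably many lifts, so we can choose the lifts successively to be algebraically independent over $\mathbb Q$. Then $(K,\tilde\chi)$ is a base extension of the pair in Step 2. Thus (10) holds whenever $A$ is split.

Finally, let $A$ be arbitrary. It splits over $F(P)$. By the split case and Lemma 1, the Artin motives $\mathcal L_{k,i}$ of (6) become isomorphic to $\underline{\Lambda_{k,i}}$ over $F(P)$. Since $P$ is geometrically integral, the absolute Galois group of $F(P)$ maps onto $\Gamma$. So these equivariant families of lattices are already isomorphic over $F$.

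This proves (10) in general. Applying the forgetful functor gives part 2 of Theorem A. ∎

## 5. Proofs of the corollaries

**Proof of Corollary B.** By hypothesis, no proper colouring of $G_{\tilde h}$ uses a colour three times. So $X_{\tilde h}$ involves only Schur functions with at most two columns, and $\omega X_{\tilde h}$ only those with at most two rows.

By Theorem A, all terms of (2) are Schur-positive. For $k\ge1$, Pieri's rule shows that $\mathsf h_ks_\nu$ contains a Schur function with one more row than $\nu$. Hence $\gamma_k(\tilde h)$ and $\gamma_k(h)$ are multiples of $\mathsf h_{n-k}$. So $S_{n-k}$ acts trivially on $\Lambda_k$, and the first assertion follows.

For $\{I_1\subset I_m:uI_1\subset I_m\}$, the vertices $2,\dots,n$ form a clique, so the first assertion applies. The fibre over $x_J$ is $\operatorname{Gr}(m-2,n-2)$ if $|J|\ge2$, and $\operatorname{Gr}(m-1,n-1)$ if $|J|=1$. Comparing ranks in (7) gives $a_n=\binom{n-2}{m-2}_q$, then $a_k=0$ for $1<k<n$, and finally

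$$a_1=\binom{n-1}{m-1}_{\!q}-\binom{n-2}{m-2}_{\!q}=q^{m-1}\binom{n-2}{m-1}_{\!q}.$$

This is the stated formula. ∎

**Proof of Corollary C.** For a central division algebra $C$, the motive of $\mathrm{SB}(M_r(C))$ is a sum of shifts of $M(\mathrm{SB}(C))$ [Ka]. By Theorem A, $M(Y_h)$ is therefore a summand of a sum of shifted motives of varieties $Z=\mathrm{SB}(C)$. Here $C$ is the division algebra underlying $A_{F'}$, for a finite separable extension $F'/F$. Each such $Z$ has dimension less than $\operatorname{ind}A$, and $A$ splits over $F(z)$ for every point $z\in Z$.

Over $F(z)$, Theorem A makes $M(Y_h)$ a sum of shifted Artin motives. The endomorphism ring of such a motive injects under every field extension. Passing to a common extension of $K$ and $F(z)$, we see that every $f\in\mathcal N$ vanishes over $F(z)$.

We now use Rost's filtration argument (see [EKM, Thm. 67.1]). Let $\mathcal F_j\subset\mathrm{CH}(Z\times Y_h)$ be generated by the cycles whose image in $Z$ has dimension at most $j$. Let $Z_0\subset Z$ be integral and closed, and let $\alpha\in\mathrm{CH}(Z_0\times Y_h)$. For $f\in\mathcal N$, the class $f\circ\alpha$ vanishes on the generic fibre over $Z_0$. By localization, it is supported over a proper closed subset of $Z_0$.

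Hence $\mathcal N\circ\mathcal F_j\subset\mathcal F_{j-1}$, and $\mathcal N^{\operatorname{ind}A}$ kills every morphism $M(Z)(i)\to M(Y_h)$. The identity of $M(Y_h)$ factors through a sum of such motives, so $\mathcal N^{\operatorname{ind}A}=0$. ∎

**Proof of Corollary D.** The $\mathsf h_\mu$ are linearly independent, so a Young lattice is determined by its character. Hence two stably Young lattices with the same character become isomorphic after adding one Young lattice to both.

Lattices over $\mathbb Z_{(p)}S_r$ satisfy cancellation, because isomorphism can be tested over $\mathbb Z_p$, where the Krull–Schmidt theorem holds [CR, §30]. So stably Young lattices with the same character are isomorphic over $\mathbb Z_{(p)}$.

For part 1, apply this in each degree to

$$\Lambda_k\oplus\bigoplus_\mu g^-_{k,\mu}\mathbb Z[S_{n-k}/S_\mu]\qquad\text{and}\qquad\bigoplus_\mu g^+_{k,\mu}\mathbb Z[S_{n-k}/S_\mu],$$

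and use Theorem A.

For part 2, let $k<n$. At each point of $E_k$, the index of $\epsilon A\epsilon$ divides $\gcd(k,\operatorname{ind}A)$, which is prime to $p$ by hypothesis. By restriction and corestriction, $M(P_k)\cong[k]_qM(E_k)$ over $E_k$ with coefficients in $\mathbb Z_{(p)}$.

The terms with $k<n$ in Theorem A therefore form the sum of shifted Artin motives attached to the graded $S_n$-lattice

$$\bigoplus_{k<n}[k]_q\operatorname{Ind}_{S_k\times S_{n-k}}^{S_n}(\mathbb Z\boxtimes\Lambda_k).$$

This lattice is stably Young. By (2), its character is $\sum_{\lambda\ne(n)}c_\lambda\mathsf h_\lambda$. Since $c_\lambda\in\mathbb N[q]$ by [OA], it is isomorphic over $\mathbb Z_{(p)}$ to $\bigoplus_{\lambda\neq(n)}c_\lambda\,\mathbb Z[S_n/S_\lambda]$. The term with $k=n$ is $b_hM(\mathrm{SB}(A))$, because $\gamma_n(h)=b_h$. ∎
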